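\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mmS}{\mathcal{S}}
\newcommand{\mmR}{\mathcal{R}}
\newcommand{\mmL}{\mathcal{L}}
\newcommand{\mmT}{\mathcal{T}}
\newcommand{\mmB}{\mathcal{B}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\ow}{\overline{w}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Counting steady states by variable elimination]{Counting steady states of chemical reaction networks by variable elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
Linear elimination of non-interacting species reduces the steady state equations of a reaction network to equations in a set of core variables. We ask how many positive solutions these equations can have when no bound is placed on the molecularity or on the kinetic orders. For a network of size $N$ with $c$ core variables and $m$ eliminated variables, we show that there are at most $N^{O(c\log(m+2))}b^{2c}$ positive steady states outside a set of measure $2^{-b}$ in every unit cube of logarithmic parameters. The logarithm is necessary: one core variable can support $N^{\Omega(\log N)}$ steady states throughout such a cube. Removing the exceptional set would prove Valiant's conjecture on the permanent and the determinant. For $m=0$ we obtain, outside the exceptional set, the polynomial bound asked for in Kushnirenko's problem on fewnomials. A main step is a sharp bound on the number of spanning trees that can dominate in the Matrix-Tree formula.
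\end{abstract}

\section{Introduction}
This paper asks how many positive steady states a chemical reaction network (CRN) can have if all but a few of its concentrations can be eliminated linearly. The elimination procedure is that of Feliu and Wiuf \cite{FW}, which extends work of Thomson and Gunawardena \cite{TG}. One of its purposes is to make multistationarity accessible, and it is natural to ask whether the number of remaining variables controls the number of steady states.

We begin with an example. An enzyme with three forms $Z_1,Z_2,Z_3$ consumes a substrate $X$ and is inhibited by it:
$$Z_1+pX\xrightarrow{k_1}Z_2\xrightarrow{k_2}Z_1,\qquad Z_2+qX\xrightarrow{k_3}Z_3\xrightarrow{k_4}Z_2+qX,\qquad 0\xrightarrow{k_5}X.$$
For a fixed concentration $x$ of $X$, the steady state equations of the enzyme forms are linear. Their solutions are proportional to
$$\sigma_1=k_2k_4,\qquad \sigma_2=k_1k_4x^p,\qquad \sigma_3=k_1k_3x^{p+q}.$$
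If $T$ is the total amount of enzyme, the remaining equation is
$$k_5\,(k_2k_4+k_1k_4x^p+k_1k_3x^{p+q})=p\,Tk_1k_2k_4\,x^p.$$
We call $x$ the \emph{core variable}. The degree $p+q$ of this equation is arbitrarily large. However, only three powers of $x$ occur, so by Descartes' rule there are at most two positive steady states for all $p$ and $q$.

In a general network the $\sigma_i$ are sums over spanning trees, and they can have exponentially many terms. Descartes' rule then gives only an exponential bound, and it does not apply to several core variables. B\'ezout's theorem gives a bound that grows with the molecularity. It says nothing about real kinetic orders, which occur in power-law models and whenever rates depend exponentially on a potential or on the inverse temperature.

We show that the number of steady states is quasi-polynomial in the size of the network, apart from exceptional parameter values. Let $N$ be the number of species plus the number of reactions. Suppose that $m$ variables are eliminated, that $c$ core variables remain, and that the conservation laws are generated by laws with non-negative coefficients. The parameters are the rate constants and the total amounts. Our results are the following.
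\begin{enumerate}[(1)]
\item In every unit cube of logarithmic parameters and for every $b\geq1$, the number of positive steady states is at most
\begin{equation}\label{intro}
N^{Cc\log(m+2)}\,b^{2c}
\end{equation}
outside a set of measure $2^{-b}$ (Theorem \ref{main}). The constant $C$ is absolute. In particular it does not depend on the stoichiometry, the kinetic orders or the position of the cube.
\item There are mass action networks with $(N/c)^{\Omega(c\log(N/c))}$ positive steady states at every point of a unit cube (Theorem \ref{lower}). Hence the exponent $c\log N$ has the right order when $c\leq N^{1-\varepsilon}$.
\item A bound $2^{N^{o(1)}}$ valid for all parameter values, already for $c=1$, would imply Valiant's conjecture that the permanent has no determinantal representation of polynomial size over $\R$ (Theorem \ref{barrier}).
\end{enumerate}

The bound \eqref{intro} has two further consequences. First, a number of steady states that survives all changes of the parameters in the $b$-th binary digit obeys a bound of the same form (Corollary \ref{smoothed}). Secondly, the case $m=0$ covers all sparse polynomial systems. Kushnirenko's problem asks whether $n$ equations in $n$ variables with $t$ terms have a number of non-degenerate positive solutions that is polynomial in $t$, for fixed $n$. As far as we know this is open for $n=2$; see \cite{KPT}. We obtain the bound $t^{O(n)}b^{2n}$ outside a set of measure $2^{-b}$ in every unit cube (Corollary \ref{fewnomial}).

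We do not obtain a new bound for all parameter values, and we do not settle Kushnirenko's problem itself. Also, for small integer molecularity B\'ezout's bound for the core equations is better than \eqref{intro}. The point of \eqref{intro} is that it is independent of the degrees.

The known general bounds with that property are due to Khovanskii \cite{Kh} and to Bihan and Sottile \cite{BS}. They hold for all parameter values, are of size $2^{O(N^2)}$, and take no account of the eliminated variables. Bounds on the expected number of zeros of sparse systems with independent centered Gaussian coefficients are given in \cite{BET,Bu,ETT}, and for univariate sums of products in \cite{BB}. These results do not localize near a prescribed choice of signs and coefficients. Kac--Rice formulas for CRNs are developed in \cite{FS}, and tropical root bounds for steady state systems in \cite{FH}. Our counting argument combines a formula of Kac--Rice type with local polynomial approximation, an idea that goes back to Yomdin \cite{YC}.

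The exponent in \eqref{intro} comes from a combinatorial result that holds without exceptions. If the edge costs of a directed graph on $n$ nodes are affine in one parameter, then the cost of a cheapest rooted spanning tree has $n^{O(\log n)}$ linear pieces, and this is sharp (Theorem \ref{trees}). For shortest paths the same order is known from work of Gusfield \cite{Gu} and Carstensen \cite{Ca}; see \cite{HY} for the connection with Newton polytopes. We use the duality of Edmonds and Fulkerson \cite{Ed,Fu}, and we grow balls around strongly connected sets as in the parallel algorithm of Lov\'asz \cite{Lo}. A new shortest path computation in each phase would give the exponent $\log^2n$. The new point is to spread a single such computation over all phases. Result (2) is derived from Carstensen's example. Result (3) adapts Koiran's argument for the real $\tau$-conjecture \cite{Ko,Ta}.

The paper is organized as follows. After fixing notation, we recall CRNs and the elimination procedure. We then bound the number of dominant spanning trees and use the bound to bring the steady state equations into a normal form. Next we count the solutions. We finish with the construction of networks with many steady states.

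\section{Notation}
We write $\R_+$ for the positive real numbers and $x^a=\prod_ix_i^{a_i}$ for $x\in\R_+^c$, $a\in\R^c$. Logarithms, exponentials and products of vectors are taken coordinatewise. All constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute. A \emph{polyhedron} is a finite intersection of closed half-spaces. Recall that $h$ hyperplanes cut $\R^c$ into at most $(h+1)^c$ polyhedra with non-empty interior.

\medskip
{\bf Graphs and circulations.} Graphs are directed and may have loops and multiple edges. An edge $e$ goes from $e^-$ to $e^+$. It \emph{leaves} a set $S$ if $e^-\in S$ and $e^+\notin S$. A \emph{circulation} is a real function $v$ on the edges whose inflow and outflow agree at every node. A positive circulation exists only if all connected components are strongly connected.

Let $\mmT$ be a spanning forest of the underlying undirected graph, with one tree in each component. For $e\notin\mmT$, the \emph{fundamental cycle} $\chi_e$ is the circulation supported on $\mmT\cup\{e\}$ with value $1$ on $e$. Its entries are $0$ and $\pm1$, and every circulation satisfies $v=\sum_{e\notin\mmT}v_e\chi_e$.

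\medskip
{\bf The Matrix-Tree theorem.} A spanning tree is \emph{rooted at} $i$ if all its edges are directed towards $i$. For a strongly connected graph with positive labels $\lambda_e$, put
$$\sigma_i=\sum_{\tau\text{ rooted at }i}\ \prod_{e\in\tau}\lambda_e.$$
By the Matrix-Tree theorem \cite{Tu}, the function $v_e=\lambda_ez_{e^-}$ is a circulation if and only if $z$ is a multiple of $\sigma$.

\section{Chemical reaction networks}\label{sec:crn}
A CRN consists of a finite set $\mmS$ of species and a list $\mmR$ of $r\geq 1$ reactions $e\colon y_e\to y'_e$. The complexes $y_e,y'_e\in\R^{\mmS}$ have non-negative entries. The \emph{stoichiometric subspace} $\Gamma$ is spanned by the vectors $y'_e-y_e$. A \emph{semiflow} is a non-zero vector in $\Gamma^\perp$, and a \emph{P-semiflow} is a semiflow with non-negative entries.

\begin{definition}[\cite{FW}]
A subset $\mmS_\alpha\subseteq\mmS$ is \emph{non-interacting} if every complex involves at most one species of $\mmS_\alpha$, and does so with coefficient $1$.
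\end{definition}

Fix a non-interacting set $\mmS_\alpha=\{Z_1,\dots,Z_m\}$, possibly empty, with concentrations $z_i$. The other species $X_1,\dots,X_c$, with $c\geq1$, are the \emph{core} species and have concentrations $x_j$. The \emph{size} of the network is $N=r+m+c$.

Let $\wG$ be the graph with nodes $1,\dots,m,*$ and one edge for each reaction $e$. Here $e^-=i$ if $y_e$ involves $Z_i$, and $e^-=*$ if $y_e$ involves no species of $\mmS_\alpha$. The node $e^+$ is defined in the same way from $y'_e$. With $z_*=1$, the rate of the reaction is
$$v_e=\lambda_e\,z_{e^-},\qquad\lambda_e=k_e\,x^{a_e}.$$
The rate constant $k_e$ is positive, and the vector $a_e\in\R^c$ of \emph{kinetic orders} is arbitrary. For \emph{mass action kinetics}, $a_e$ is the core part of $y_e$.

\medskip
{\bf Conservation laws.} Each connected component of $\wG$ that does not contain $*$ is called a \emph{cut}. The sum of its species is a P-semiflow. Throughout we assume that
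\begin{equation}\label{assume}
\Gamma^\perp\text{ is spanned by P-semiflows.}
\end{equation}
This holds if $\Gamma^\perp=0$, and also if the stoichiometric classes are compact \cite[Section 5]{FW}. We fix a basis $\omega^1,\dots,\omega^d$ of $\Gamma^\perp$ that consists of P-semiflows and contains those of the cuts. The \emph{parameter vector} is $\kappa=(k,T)\in\R_+^{r+d}$, where $T_1,\dots,T_d$ are the total amounts. Note that $r+d\leq N$.

\begin{definition}
We denote by $\nu(\kappa)$ the number of positive solutions $(z,x)$ of
$$\sum_{e\in\mmR}v_e\,(y'_e-y_e)=0,\qquad\omega^l\cdot(z,x)=T_l,\quad l=1,\dots,d.$$
Degenerate solutions are counted, and $\nu(\kappa)$ may be infinite.
\end{definition}

\medskip
{\bf Elimination of variables.} The equations of $Z_1,\dots,Z_m$ say that $v$ is a circulation on $\wG$. Thus $\nu=0$ unless every component of $\wG$ is strongly connected, which we assume from now on. Put $\sigma_K=\sum_{i\in K}\sigma_i$ for a cut $K$, and $\sigma_K=\sigma_*$ for the component $K$ of $*$. As in \cite[Section 8]{FW}, these equations and the conservation laws of the cuts have exactly one solution $z$ for each $x\in\R_+^c$. It is given by
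\begin{equation}\label{elim}
z_i=T_K\,\sigma_i/\sigma_K,\qquad i\in K,
\end{equation}
where $T_K$ is the total amount of the cut, and $T_K=1$ if $*\in K$. From here on $z$ and $v$ are the functions of $x$ and $\kappa$ given by \eqref{elim}.

Let $\Delta_e\in\R^c$ be the core part of $y'_e-y_e$. Write $\Delta v=\sum_ev_e\Delta_e$, and let $\Gamma_0$ be the image under $\Delta$ of the space of circulations. Put $s=\dim\Gamma_0$. If there are $q$ cuts, the incidence matrix of $\wG$ has rank $m-q$. Hence $\dim\Gamma=m-q+s$ and $d-q=c-s$. The remaining equations are therefore $c$ in number: the $s$ equations $\Delta v=0$ in $\Gamma_0$, and the $c-s$ conservation laws that do not belong to cuts.

Let $Q=\prod_K\sigma_K$. We call $Q$, $Qz_i$, $Qx_j$ and $Qv_e$ the \emph{tree sums}. Each of them has at most $2^r$ terms. Each term is a product of distinct labels $\lambda_e$, at most one total amount of a cut, and at most one core concentration. For $Qv_e$ the labels are distinct because a tree rooted at $e^-$ does not contain $e$.

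\section{Dominant spanning trees}\label{sec:trees}
In the coordinates $u=\log x$, the largest term of $\sigma_i$ belongs to a cheapest tree for the costs $-\log k_e-a_e\cdot u$. In this section we bound the number of trees that can be cheapest as $u$ varies.

We first consider fixed real costs $w_e$ on a strongly connected graph without loops, with node set $V$ and $|V|\geq2$. Let $W_i$ be the least cost of a spanning tree rooted at $i$.

Let $\mmL$ be a family of non-empty subsets of $V$ that contains all singletons and in which any two members are disjoint or nested. Its maximal members are called \emph{blocks}. Given prices $p_S\in\R$ for $S\in\mmL$, the \emph{reduced costs} are
$$\ow_e=w_e-\sum_{S\in\mmL,\ e\text{ leaves }S}p_S.$$
An edge is \emph{tight} if $\ow_e=0$. A non-empty set of nodes is \emph{closed} if no tight edge leaves it. The minimal closed sets are pairwise disjoint and strongly connected by tight edges. From every node of a closed set there is a tight path to a minimal closed subset.

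\begin{definition}\label{state}
Let $1\leq n\leq|V|-1$. A \emph{state of order $n$} consists of $\mmL$, the prices, and a matrix $D$ with entries in $[0,\infty]$, such that:
\begin{enumerate}[(i)]
\item All reduced costs are non-negative, and $p_S\geq0$ if $|S|\geq2$. Every $S\in\mmL$ has at most $n$ nodes and is strongly connected by tight edges inside $S$.
\item Every closed set has more than $n$ nodes.
\item $D(i,j)$ is at least the distance from $i$ to $j$ for the reduced costs. It is at most the reduced cost of every walk from $i$ to $j$ whose nodes, except possibly the last, lie in a union of blocks with at most $2n$ nodes in total.
\end{enumerate}
\end{definition}

A state of order $1$ is obtained as follows. Let $\mmL$ consist of the singletons, and let $p_{\{i\}}$ be the least cost of an edge out of $i$. Let $D(i,j)$ be the least reduced cost of a walk from $i$ to $j$ with at most two edges. The next lemma is the usual optimality argument \cite{Ed,Fu}.

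\begin{lemma}\label{dual}
In a state of order $|V|-1$ we have $W_i=\sum_{S\in\mmL,\ i\notin S}p_S$.
\end{lemma}
\begin{proof}
A tree rooted at $i$ leaves every set $S\not\ni i$ at least once. It leaves each singleton other than $\{i\}$ exactly once, and it does not leave $\{i\}$. By (i), its cost is at least the stated sum.

By (ii), $V$ is strongly connected by tight edges. We claim that for $S\in\mmL\cup\{V\}$ and $i\in S$ there is a tight spanning tree of $S$ rooted at $i$ with the following property: it leaves a member $S'\subseteq S$ of $\mmL$ exactly once if $i\notin S'$, and never if $i\in S'$. This is clear for singletons. Otherwise contract the maximal proper members of $\mmL$ in $S$, and choose a tight spanning tree of the contracted graph rooted at the member containing $i$. Inside each contracted member use, by induction, the tree rooted at the initial node of its chosen out-edge, or at $i$. This proves the claim. For $S=V$ we get a tree whose cost is the stated sum.
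\end{proof}

\medskip
{\bf Doubling the order.} Suppose a state of order $n<|V|-1$ is given, and put $n'=\min(2n,|V|-1)$. For each minimal closed set $K$ with $|K|\leq n'$, let $\rho_K(j)$ be the reduced distance from $K$ to $j$. Let $R_K$ be the $(n'+1)$-th smallest value of $\rho_K$, counted with repetitions. Since $\rho_K$ vanishes exactly on $K$, we have $R_K>0$. The \emph{ball}
$$B_K=\{j\mid\rho_K(j)<R_K\}$$
satisfies $n<|B_K|\leq n'$.

For every such $K$, add to $\mmL$ the sets $S=\{j\mid\rho_K(j)\leq\tau\}$ with $0\leq\tau<R_K$. Let $p_S$ be the length of the interval of values $\tau$ that give $S$. Denote the new reduced costs by $\ow'$. Let $M(i,j)$ be the least of the following numbers: $D(i,j)$, the costs $\ow'_e$ of the edges from $i$ to $j$, and $0$ if $i$ and $j$ lie in the same new block. Finally put
\begin{equation}\label{newD}
D'(i,j)=\min\Big\{\sum_{l=1}^{13}M(i_{l-1},i_l)\ \Big|\ i_0=i,\ i_{13}=j\Big\}.
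\end{equation}

\begin{lemma}\label{double}
The new family, the new prices and $D'$ form a state of order $n'$.
\end{lemma}
\begin{proof}
Each added set is closed in the old state, and hence is a union of old blocks. Since $|B_K|\leq2n$, condition (ii) shows that $K$ is the only minimal closed subset of $B_K$. A non-empty intersection of two balls would be closed, so distinct balls are disjoint. Thus the members of the new family are disjoint or nested. The new blocks are the balls and the old blocks outside the balls.

(i) The reduced cost of $e$ changes only if $e^-$ lies in a ball $B_K$. It then decreases by
$$\max\big\{0,\ \min(\rho_K(e^+),R_K)-\rho_K(e^-)\big\}\leq\ow_e.$$
So $0\leq\ow'\leq\ow$, and tight edges stay tight. Moreover, every shortest path from $K$ to a node $j$ with $\rho_K(j)\leq R_K$ becomes tight. Within an added set, each node is reached from $K$ by such a path and returns to $K$ by an old tight path. This proves (i).

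(ii) A closed set of the new state is closed in the old state, so it contains an old minimal closed set $K$. Either $|K|>n'$, or it contains the more than $n'$ nodes with $\rho_K\leq R_K$.

(iii) Each $M(i,j)$ is at least the new distance, and hence so is $D'(i,j)$. Consider a walk from $i$ to $j$ whose nodes, except possibly the last, lie in a union of new blocks with at most $2n'\leq4n$ nodes. Replace the part between two visits to a block by a tight path in that block. This does not increase the cost. We may therefore assume that the walk crosses a sequence of distinct blocks, each by a tight path followed by one further edge.

At most three of these blocks are balls, because a ball has more than $n$ nodes. The others form at most four runs of old blocks, each block having at most $n$ nodes. Split every run greedily into consecutive groups with at most $2n$ nodes. A group that is not the last of its run has more than $n$ nodes, so there are at most seven groups.

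On the part of the walk whose edges start in a given group we have $\ow'=\ow$. By (iii) for the old state, the cost of this part is at least the corresponding entry of $D$. Each ball contributes one tight path inside a block and one edge. So the walk consists of at most $13$ parts, each costing at least the corresponding entry of $M$. Since $M(i,i)=0$, its cost is at least $D'(i,j)$.
\end{proof}

The purpose of $D$ is that the construction needs no further shortest path computation.

\begin{lemma}\label{read}
Let $\widetilde\rho_K(j)$ be the least entry $D(i,j')$ such that $i\in K$ and there is a tight path, possibly without edges, from $j'$ to $j$. Then $R_K$ is the $(n'+1)$-th smallest value of $\widetilde\rho_K$, and $\min(\rho_K,R_K)=\min(\widetilde\rho_K,R_K)$.
\end{lemma}
\begin{proof}
Clearly $\widetilde\rho_K\geq\rho_K$. It suffices to prove equality at the nodes $j$ with $\rho_K(j)\leq R_K$. Take a shortest path from $K$ to $j$, starting at $i$. Let $j'$ be its first node outside $B_K$, and let $j'=j$ if there is none. The ball is a union of blocks with at most $2n$ nodes, so $D(i,j')\leq\rho_K(j')\leq\rho_K(j)$. If $j'\neq j$, then $\rho_K(j')\geq R_K\geq\rho_K(j)$, so the rest of the path is tight.
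\end{proof}

We now let the costs vary.

\begin{theorem}\label{trees}
Consider a graph with $n\geq2$ nodes and $r$ edges, all of whose components are strongly connected. Assume that the costs are affine functions of $u\in\R^c$. Let $W_i(u)$ be the least cost of a spanning tree of the component of $i$ that is rooted at $i$. Then $\R^c$ is covered by $(n+r)^{O(c\log n)}$ polyhedra, each with non-empty interior and given by $(n+r)^{O(1)}$ inequalities, on each of which all the functions $W_i$ are affine.
\end{theorem}
\begin{proof}
Loops and components with one node can be ignored. We subdivide $\R^c$ in rounds. In a round we choose $(n+r)^{O(1)}$ affine functions for each current polyhedron, and cut it along the hyperplanes on which two distinct ones agree. The order of these functions, including ties, is then constant on the interior of each piece. A round multiplies the number of polyhedra by at most $(n+r)^{O(c)}$.

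We carry out the construction above in all components simultaneously. We maintain the following property on the interior of each polyhedron: $\mmL$ and the positions of the infinite entries of $D$ are constant, while the prices and the finite entries of $D$ are affine. For the state of order $1$ this is achieved in two rounds.

Each doubling also takes two rounds. In the first we compare $0$, the reduced costs and the finite entries of $D$. This fixes the tight edges and the minimal closed sets. By Lemma \ref{read} it also fixes the added sets, and each new price is a difference of two fixed entries of $D$. In the second round we compare all sums of $13$ functions taken from $0$, the finite entries of $D$ and the new reduced costs. By \eqref{newD}, this makes the finite entries of $D'$ affine.

After $O(\log n)$ rounds, Lemma \ref{dual} applies in every component. So $W_i$ is affine on the interior of each polyhedron, and by continuity on the whole polyhedron.
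\end{proof}

\emph{Remark. } The exponent $\log n$ cannot be improved; see the remark after Theorem \ref{lower}.

\section{Steady state equations}\label{sec:normal}
We return to the network of Section \ref{sec:crn}. Fix $\kappa=(k,T)$ and put $\Theta=[0,1]^{r+d}$. We study the parameter vectors $\kappa e^\theta$ with $\theta\in\Theta$, in the coordinates $u=\log x$.

In this section and the next, the letter $A$ denotes a quantity $2^{N^C}$, where the absolute constant $C$ may increase from one occurrence to the next. For instance, $c!$, $2^r$, $N^{O(c\log(m+2))}$ and $A^c$ are all bounded by $A$.

\begin{proposition}\label{normal}
There are $N^{O(c\log(m+2))}$ polyhedra $P\subseteq\R^c$, each contained in an orthant and given by $N^{O(1)}$ inequalities, and for each $P$ a smooth map $\Phi\colon\R^c\times\R^{r+d}\to\R^c$, with the following properties.
\begin{enumerate}[(i)]
\item If $\theta\in\Theta$ and $(z,e^u)$ is a positive steady state for $\kappa e^\theta$, then $u\in P$ and $\Phi(u,\theta)=0$ for some $P$.
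\item Each coordinate of $\Phi$ is a sum of at most $A$ terms $\gamma(\theta)e^{-\ell(u)}$. Here $\gamma$ is a constant times a product of distinct factors $e^{\theta_j}$, and $|\gamma|\leq A$ on $\Theta$. The function $\ell$ is affine and non-negative on $P$. Its gradient is a combination of the vectors $a_e$ and the unit vectors with coefficients $0,\pm1$.
\item At every zero of $\Phi$ in $P\times\Theta$,
$$J_\theta\Phi:=\det\big(D_\theta\Phi\,(D_\theta\Phi)^{\mathsf T}\big)^{1/2}\geq1/A.$$
\end{enumerate}
\end{proposition}
\begin{proof}
For a tree sum $F$, let $[F](u)$ be the logarithm of its largest term at $\theta=0$. With $A_0=2^re^{r+1}$,
\begin{equation}\label{compare}
e^{[F]}\leq F\leq A_0\,e^{[F]}\qquad\text{for all }\theta\in\Theta.
\end{equation}
Apply Theorem \ref{trees} to $\wG$ with the costs $-\log k_e-a_e\cdot u$. If $m=0$, there is nothing to subdivide. Cut the resulting polyhedra along the coordinate hyperplanes, and make two more rounds of comparisons. The first compares the functions $W_i$. It makes the largest term of each $\sigma_K$ constant, so that every $[F]$ is affine. The second fixes the order of the functions $\varphi_e:=[Qv_e]$.

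We now work in one of the pieces, and replace each $[F]$ by the affine function that agrees with it there. Choose a spanning forest $\mmT$ of maximal weight for the weights $\varphi_e$. Then
\begin{equation}\label{forest}
\varphi_f\geq\varphi_e\qquad\text{whenever }e\notin\mmT\text{ and }\chi_e(f)\neq0.
\end{equation}

The vectors $g_e=\Delta\chi_e$ with $e\notin\mmT$ span $\Gamma_0$. For each basis $(g_i)_{i\in I}$ among them, write $g_e=\sum_{i\in I}\beta_{ie}g_i$. Let $P$ be the part of the piece on which
\begin{equation}\label{pivot}
|\beta_{ie}|\,e^{\varphi_e}\leq e^{\varphi_i}\qquad\text{for all }i\in I,\ e\notin\mmT.
\end{equation}
There are at most $N^c$ bases. The corresponding polyhedra cover the piece: by Cramer's rule, \eqref{pivot} holds at $u$ if $I$ maximizes $|\det(g_i)_{i\in I}|\exp(\sum_{i\in I}\varphi_i(u))$.

Next let $\omega^l$ be a basis semiflow that does not belong to a cut. Let $\xi$ be any concentration, with coefficient $\omega^l_\xi$. Since $\omega^l$ is non-negative, a steady state satisfies $\omega^l_\xi\,\xi\leq eT_l$. By \eqref{compare} it therefore satisfies
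\begin{equation}\label{laws}
\omega^l_\xi\,e^{[Q\xi]}\leq eA_0\,T_l\,e^{[Q]}.
\end{equation}
We add these conditions, which are affine in $u$, to the definition of $P$.

Let the coordinates of $\Phi$ be the $s+(c-s)$ functions
$$\Phi_i=e^{-\varphi_i}\,Q\sum_{e\notin\mmT}\beta_{ie}v_e,\qquad
\Phi_l=e^{-[Q]}\,Q\,\frac{\omega^l\cdot(z,x)-T_le^{\theta_{r+l}}}{T_l}.$$
Here $i$ runs over $I$ and $l$ over the laws that do not belong to cuts, and $Q,v,z$ are evaluated at $\kappa e^\theta$. Since $v$ is a circulation,
$$\Delta v=\sum_{e\notin\mmT}v_eg_e=\sum_{i\in I}g_i\sum_{e\notin\mmT}\beta_{ie}v_e.$$
This gives (i). To obtain (ii), expand the tree sums. By \eqref{pivot} and \eqref{laws}, at $\theta=0$ every term has absolute value at most $eA_0$ on $P$. We can therefore absorb its constant factor into $\ell$, up to the factor $\pm eA_0$. The gradient of $\ell$ is the difference of the exponent vectors of two terms of tree sums.

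It remains to prove (iii). Let $(u,\theta)\in P\times\Theta$ be a zero, and let $i\in I$. Multiply each rate constant $k_fe^{\theta_f}$ by $1+\tau v_i\chi_i(f)/v_f$, for small $\tau$. If $z$ is kept fixed, the rates become $v+\tau v_i\chi_i$, which is again a circulation. By the uniqueness in \eqref{elim}, $z$ does not change. Hence the derivative of $\Phi_i$ with respect to $\tau$ at $0$ is $e^{-\varphi_i}Qv_i\geq1$, and the other coordinates of $\Phi$ remain zero. By \eqref{compare} and \eqref{forest}, the velocity of $\theta$ has entries of absolute value at most $A_0$.

Similarly, varying $\theta_{r+l}$ changes only $\Phi_l$, with a derivative of absolute value at least $1$. We have found a matrix $Y$ with $c$ columns and entries bounded by $A_0$ such that $|\det(D_\theta\Phi\cdot Y)|\geq1$. The Cauchy--Binet formula and the Cauchy--Schwarz inequality now give (iii).
\end{proof}

\section{The number of steady states}\label{sec:count}
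We need three lemmas. The first shows that zeros with a small Jacobian are rare. The second bounds the number of the other zeros in a small box. The third limits the number of boxes.

\begin{lemma}\label{average}
Let $P$ and $\Phi$ be as in Proposition \ref{normal}, and let $\mmB$ be a Borel set of zeros of $\Phi$ in $P\times\Theta$. If $h\geq0$ is a Borel function with $|\det D_u\Phi|\leq h(u)$ on $\mmB$, then
$$\int_\Theta\#\{u\mid(u,\theta)\in\mmB\}\,d\theta\leq A\int_{\R^c}h(u)\,du.$$
\end{lemma}
\begin{proof}
Near $\mmB$, the zero set is a manifold of dimension $r+d$. Apply the area formula to its projection to $\theta$, and the coarea formula to its projection to $u$ \cite[Section 3.2]{Fe}. This shows that the left side equals
$$\int_{\R^c}\int_{\mmB_u}\frac{|\det D_u\Phi|}{J_\theta\Phi}\,d\mathcal H^{r+d-c}(\theta)\,du,\qquad\mmB_u=\{\theta\mid(u,\theta)\in\mmB\}.$$
Since $J_\theta\Phi\geq1/A$, it suffices to show that $\mmB_u$ has volume at most $A$.

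This volume is at most the sum of the volumes, with multiplicity, of the projections of $\mmB_u$ to the coordinate subspaces of dimension $r+d-c$. The regular points in a fiber of such a projection are non-degenerate solutions of $c$ polynomial equations of degree at most $c$ in $c$ of the variables $e^{\theta_j}$. By B\'ezout's theorem there are at most $c^c$ of them. So the volume is at most $2^Nc^c$.
\end{proof}

\begin{lemma}\label{bezout}
Let $\Psi$ be a holomorphic map to $\C^c$ that is defined near the closed unit polydisc of $\C^c$ and bounded by $A$ on it. Let $0<\delta\leq1$. The number of zeros $\zeta$ with $\|\zeta\|_\infty\leq1/4$ and $|\det D\Psi(\zeta)|\geq\delta$ is at most $\big(O(\log(A/\delta))\big)^c$.
\end{lemma}
\begin{proof}
By Cauchy's estimates, the first and second derivatives of $\Psi$ are bounded by $A$ on the polydisc of radius $1/2$. At one of the zeros $\zeta^0$, Cramer's rule gives $\|D\Psi(\zeta^0)^{-1}\|\leq A/\delta$. So for a radius $\varrho=\delta/A\leq1/8$ we have $\|D\Psi(\zeta^0)^{-1}D\Psi-\mathrm{Id}\|\leq1/2$ on the closed ball of radius $2\varrho$ about $\zeta^0$. It follows that this ball contains no other zero, and that $\|\Psi\|\geq\delta^2/A$ on the sphere of radius $\varrho$. In particular, the balls of radius $\varrho$ about the zeros in question are disjoint.

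The homogeneous parts of the Taylor series of $\Psi$ at $0$ are bounded by $A$ on the unit polydisc. Hence the Taylor polynomial of degree $n$ differs from $\Psi$ by at most $2^{-n}A$ on the polydisc of radius $1/2$. For some $n=O(\log(A/\delta))$, Rouch\'e's theorem gives an isolated zero of this polynomial map in each of the balls. By B\'ezout's theorem it has at most $n^c$ isolated zeros.
\end{proof}

\begin{lemma}\label{scales}
Let $\alpha\in\R^N$. The non-zero numbers $|\epsilon\cdot\alpha|$ with $\epsilon\in\{0,\pm1\}^N$ lie in at most $N$ intervals of the form $[\mu,\Lambda\mu]$, where $\Lambda=N\cdot N!$.
\end{lemma}
\begin{proof}
Otherwise a greedy choice gives $N+1$ of these numbers, each more than $\Lambda$ times the previous one. Their vectors $\epsilon$ satisfy a non-trivial linear relation with integer coefficients of absolute value at most $N!$. Take the scalar product of this relation with $\alpha$. The largest number that occurs is then at most $\Lambda$ times the preceding one, or else is zero. This is a contradiction.
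\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Consider a CRN of size $N$ that satisfies \eqref{assume}, with a non-interacting set of $m$ species, $c$ core species and arbitrary real kinetic orders in the core species. For every $\kappa\in\R_+^{r+d}$ and every $b\geq1$, the set of $\theta\in[0,1]^{r+d}$ with
$$\nu(\kappa e^\theta)>N^{Cc\log(m+2)}\,b^{2c}$$
has Lebesgue measure at most $2^{-b}$.
\end{theorem}
\begin{proof}
A steady state is determined by $u$, so it suffices to count the zeros in $P$ of the maps $\Phi$ of Proposition \ref{normal}. By Lemma \ref{average}, for almost all $\theta$ no such zero lies on the boundary of $P$. In particular, we may assume that $P$ has interior points. Put $L=2b+N^{C_1}$, where the absolute constant $C_1$ is chosen below.

\emph{Step 1: coordinates.} Write $P=\{f_1\geq0,\dots,f_n\geq0\}$ with $n=N^{O(1)}$ non-constant affine functions. Their gradients span $\R^c$, because $P$ lies in an orthant. For a set $J$ of $c$ indices, let $P_J$ be the set of interior points $u$ at which $J$ maximizes
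$$\big|\det\big(\nabla f_j/f_j(u)\big)_{j\in J}\big|.$$
These $N^{O(c)}$ sets cover the interior of $P$.

Fix $J$ with $P_J\neq\emptyset$. Use the functions $f_j$, $j\in J$, as affine coordinates $t_1,\dots,t_c$, and write $\partial_i=\partial/\partial t_i$. Maximality gives $t_i|\partial_if_j|\leq f_j$ on $P_J$ for all $i$ and $j$. So for $t\in P_J$, replacing $t_i$ by $0$ or by $2t_i$ gives a point of $P$. Consequently, every affine function $\ell$ that is non-negative on $P$ satisfies
\begin{equation}\label{chart}
t_i\,|\partial_i\ell|\leq\ell(t)\qquad\text{for }t\in P_J.
\end{equation}
Put $\tau_i=\log t_i$.

\emph{Step 2: zeros at inactive scales.} Let $\psi(y)=ye^{-y}$. By \eqref{chart} and Proposition \ref{normal}(ii), on $P_J\times\Theta$ every coordinate of $\partial\Phi/\partial\tau_i$ is bounded in absolute value by
$$h_i(\tau_i)=A\sum_\ell\psi\big(e^{\tau_i}|\partial_i\ell|\big).$$
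The sum is over the at most $A$ functions $\ell$ that occur in $\Phi$. Hence $|\det D_\tau\Phi|\leq c!\prod_ih_i(\tau_i)$.

Let $E_i$ be the set of real numbers within distance $L$ of one of the numbers $-\log|\partial_i\ell|$ with $\partial_i\ell\neq0$. Put $E=E_1\times\dots\times E_c$. We have
$$\int_\R\psi(e^\tau)\,d\tau=1,\qquad\int_{|\tau|>L}\psi(e^\tau)\,d\tau\leq2e^{-L}.$$
So $\int_\R h_i\leq A$ and $\int_{\R\setminus E_i}h_i\leq Ae^{-L}$. Apply Lemma \ref{average} and change variables from $u$ to $\tau$. The mean number of zeros in $P_J$ with $\tau\notin E$ is at most $Ae^{-L}$.

\emph{Step 3: zeros with a small Jacobian.} By Proposition \ref{normal}(ii), the numbers $\partial_i\ell$ are combinations of $r+c\leq N$ fixed real numbers with coefficients $0,\pm1$. By Lemma \ref{scales}, $E_i$ is covered by $N$ intervals of length $2L+\log\Lambda$. Thus $E$ is covered by $(N^{O(1)}L)^c$ cubes of side $1/(10c)$.

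By Lemma \ref{average}, the mean number of zeros in $P_J$ with $\tau\in E$ and $|\det D_\tau\Phi|<e^{-L}$ is at most
$$A\,(N^{O(1)}L)^c\,e^{-L}\leq Ae^{-L/2}.$$
Here we have used $L^c\leq2^cc!\,e^{L/2}$.

There are at most $A$ pairs $(P,J)$. So the mean number of all zeros considered in Steps 2 and 3 is at most $Ae^{-L/2}$, where $A$ does not depend on $L$. Choose $C_1$ so large that this is at most $2^{-b}$. Outside a set of $\theta$ of measure $2^{-b}$ there are then no such zeros.

\emph{Step 4: the remaining zeros.} Fix $\theta\in\Theta$ and one of the cubes from Step 3. Assume that the cube contains a point of $P_J$, with coordinates $t^0$. Write $t_i=t_i^0(1+\zeta_i/c)$. On the cube we have $\|\zeta\|_\infty\leq1/4$.

For complex $\zeta$ with $\|\zeta\|_\infty\leq1$, inequality \eqref{chart} gives $|\ell(t)-\ell(t^0)|\leq\ell(t^0)$, and hence $\operatorname{Re}\ell(t)\geq0$. Thus $\Phi$ is a holomorphic function of $\zeta$ that is bounded by $A$ on the unit polydisc. A zero in the cube with $|\det D_\tau\Phi|\geq e^{-L}$ has $|\det D_\zeta\Phi|\geq(2c)^{-c}e^{-L}$. By Lemma \ref{bezout}, there are at most $(N^{O(1)}L)^c$ such zeros.

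We multiply by the number of cubes and the number of pairs $(P,J)$, and use $L\leq N^{O(1)}b$. This gives at most $N^{O(c\log(m+2))}b^{2c}$ zeros.
\end{proof}

Because the exceptional set is exponentially small, the theorem also applies in very small neighborhoods of a given parameter vector.

\begin{corollary}\label{smoothed}
In the setting of Theorem \ref{main}, let $0<\varepsilon\leq1$ and let $\theta$ be uniformly distributed in $[0,\varepsilon]^{r+d}$. For every $\kappa$, the expected value of $\nu(\kappa e^\theta)$ is at most
$$N^{O(c\log(m+2))}\big(1+\log(1/\varepsilon)\big)^{2c}.$$
In particular, $\nu$ cannot exceed this bound throughout a cube of side $\varepsilon$ in the logarithmic parameters.
\end{corollary}
\begin{proof}
Put $b_0=N\log_2(1/\varepsilon)$ and $K=N^{Cc\log(m+2)}$. For $j\geq1$, Theorem \ref{main} shows that $\nu>K(b_0+j)^{2c}$ has probability at most $2^{-j}$. Therefore the expected value is at most
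$$K\sum_{j\geq0}(b_0+j+1)^{2c}2^{-j}\leq K(b_0+1)^{2c}\,(O(c))^{2c}.\qedhere$$
\end{proof}

\begin{corollary}\label{fewnomial}
Consider $n$ equations in $x\in\R_+^n$, each with at least one term, and with $t\geq2$ terms $\pm k_ex^{a_e}$ in total. Fix the signs and the real exponents. In every unit cube of the vectors $\log k$, and for every $b\geq1$, the system has at most $t^{O(n)}b^{2n}$ positive solutions outside a set of measure $2^{-b}$.
\end{corollary}
\begin{proof}
For a term in the $i$-th equation take the reaction $0\to X_i$ or $X_i\to0$, according to its sign, with kinetic orders $a_e$. Then $m=d=0$, $c=n$ and $N\leq2t$.
\end{proof}

\emph{Remark. } It follows that a counterexample to the polynomial bound in Kushnirenko's problem cannot be stable under all relative perturbations of the coefficients of size $2^{-t^{O(1)}}$.

\section{Networks with many steady states}\label{sec:lower}
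Both results of this section come from one construction. Let $H$ be an acyclic graph with $n$ edges and no multiple edges. Number its nodes $1,\dots,h$, with $h>1$, so that every edge goes to a larger node. Assume that every node lies on a path from $1$ to $h$. Give each edge a label $\epsilon_e\gamma_ex^{a_e}$, where $\epsilon_e=\pm1$, $\gamma_e>0$ and $a_e$ is a non-negative integer. For a path $\pi$ from $1$ to $h$, let $f_\pi(x)$ be the product of its labels.

\begin{lemma}\label{simulate}
There is a mass action network of size $O(n)$, with one core species and no semiflows, and there are rate constants $\kappa(\delta)$ for $\delta>0$, with the following properties. For $\kappa(\delta)e^\theta$, the positive steady states correspond to the positive zeros of
$$\sum_\pi\mu_\pi(x)f_\pi(x),$$
where the $\mu_\pi$ are rational functions that are positive and finite on $\R_+$. On a given compact subset of $\R_+$, we have $6^{-n}\leq\mu_\pi\leq3^{n+1}$ for all $\theta\in\Theta$ if $\delta$ is small enough. For $\theta=0$, we have $\mu_\pi\to1$ as $\delta\to0$.
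\end{lemma}
\begin{proof}
Take a core species $X$ and species $Z_i^+,Z_i^-$ for each node $i$. For each edge $e$ from $i$ to $j$ and each sign $\varsigma$, include the reaction
$$Z_i^\varsigma+a_eX\to Z_j^{\varsigma\epsilon_e}+a_eX$$
with rate constant $\delta^{j-i}\gamma_e$. Add the following reactions with rate constant $1$:
$$0\to Z_1^+,\qquad Z_i^\pm\to0\ \ (i<h),\qquad Z_h^+\to X,\qquad Z_h^-+X\to0.$$
Discard the species $Z_i^\pm$ that cannot be reached from $Z_1^+$, together with their reactions. The remaining ones form a non-interacting set, and $\wG$ is strongly connected. The reaction vectors span the whole space.

Suppose that the species $Z_i^\pm$ are at steady state. The flux entering $Z_i^\varsigma$ is divided among its outgoing reactions in proportion to their labels $\lambda$. For $i<h$, the fraction that follows the edge $e$ is $\delta^{j-i}\gamma_ex^{a_e}$ times a positive rational factor. On a compact set this factor lies in $[1/6,3]$ for small $\delta$. It tends to $1$ if $\theta=0$.

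The flux that follows a path $\pi$ arrives at $Z_h^+$ or at $Z_h^-$, according to the sign of $f_\pi$. It produces $X$ in the first case and consumes $X$ in the second. So the net production of $X$ is $\delta^{h-1}\sum_\pi\mu_\pi f_\pi$, where $\mu_\pi$ is the inflow rate times the product of the factors along $\pi$.
\end{proof}

We use the following theorem of Carstensen \cite{Ca}; a simpler proof is in \cite{MS}. There is an acyclic graph on at most $n$ nodes, with edge costs affine in one real parameter, for which the cost of a shortest path between two given nodes has $n^{\Omega(\log n)}$ linear pieces.

\begin{theorem}\label{lower}
There is an absolute constant $\eta>0$ such that the following holds whenever $N/c$ is large enough. There are a mass action network of size at most $N$, with $c$ core species and no semiflows, and rate constants $\kappa$, such that
$$\nu(\kappa e^\theta)\geq(N/c)^{\eta c\log(N/c)}\qquad\text{for all }\theta\in\Theta.$$
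\end{theorem}
\begin{proof}
Take Carstensen's graph, with costs $\alpha_e+a_eu$, and delete the nodes that lie on no path between the two given nodes. Choose one point in the interior of each linear piece. This gives $u_1<\dots<u_B$ with $B=n^{\Omega(\log n)}$, and no path is shortest at two of these points.

After a small perturbation of the costs, there is a unique shortest path $\pi_j$ at each $u_j$, these paths are distinct, and the $a_e$ are rational. Rescaling $u$ makes the $a_e$ integers. Adding a large integer multiple of $e^+-e^-$ to $a_e$ makes them non-negative, and changes the costs of all paths by the same amount.

Choose the signs $\epsilon_e$ independently and uniformly at random. Two distinct paths have opposite signs with probability $1/2$. So for some choice, the signs of $\pi_1,\dots,\pi_B$ change at least $(B-1)/2$ times.

Put $\gamma_e=e^{-L\alpha_e}$ and $x_j=e^{-Lu_j}$. As $L\to\infty$, we have $f_\pi(x_j)/f_{\pi_j}(x_j)\to0$ for all $\pi\neq\pi_j$. Take $L$ large and then $\delta$ small in Lemma \ref{simulate}. For all $\theta\in\Theta$, the function $\sum_\pi\mu_\pi f_\pi$ has the sign of $\pi_j$ at $x_j$. Hence it has at least $(B-1)/2$ positive zeros.

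The network has size $O(n^2)$. To finish, take $c$ copies with disjoint sets of species, with $n$ a small constant multiple of $\sqrt{N/c}$.
\end{proof}

\emph{Remark. } The same graph shows that Theorem \ref{trees} is sharp for $c=1$. Add a large multiple of $e^+-e^-$ to the costs, so that they are positive on an interval containing $u_1,\dots,u_B$. Then add an edge of cost zero from every other node to node $1$. On that interval, $W_h$ is the cost of a shortest path from $1$ to $h$.

\medskip
{\bf Bounds for all parameter values.} Valiant's conjecture over $\R$ states that the permanent of an $n\times n$ matrix of variables is not the determinant of a matrix of size $n^{O(1)}$ whose entries are real affine functions of these variables. We use two standard facts.
\begin{enumerate}[(a)]
\item Suppose that a polynomial is the sum, over all $\beta\in\{0,1\}^n$, of the values of an arithmetic formula of size $n^{O(1)}$ in $\beta$ and in other variables. Then it is obtained from a permanent of size $n^{O(1)}$ by substituting variables and constants \cite{Va}.
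\item The $n\times n$ determinant is the sum, over all paths between two nodes in an acyclic graph of size $n^{O(1)}$, of the products of the edge labels. The labels are variables or constants \cite{MV}.
\end{enumerate}

\begin{theorem}\label{barrier}
Suppose that there is a function $\phi(N)=N^{o(1)}$ with the following property. For every mass action network of size at most $N$, with one core species and no semiflows, and for all rate constants $\kappa$, the number $\nu(\kappa)$ is infinite or at most $2^{\phi(N)}$. Then Valiant's conjecture over $\R$ holds.
\end{theorem}
\begin{proof}
Assume that the conjecture fails. Consider the polynomial
$$F=\sum_{\beta\in\{0,1\}^n}\ \prod_{i=0}^{n-1}\big(1+\beta_i(\xi_i-1)\big)\prod_{i,l=0}^{n-1}\big(1+\beta_i\beta_l(\eta_{il}-1)\big).$$
By (a), the assumption and (b), it is a sum over the paths of an acyclic graph of size $n^{O(1)}$. Splitting affine labels into parallel edges and subdividing these, we may assume that the labels are variables or non-zero constants and that there are no multiple edges. We also delete the nodes that lie on none of the paths.

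Substitute $\xi_0=-x$, $\xi_i=x^{2^i}$ for $i\geq1$, and $\eta_{il}=4^{-2^{i+l}}$. The labels then have the form required in Lemma \ref{simulate}. Writing $j=\sum_i2^i\beta_i$, we get
$$\sum_\pi f_\pi(x)=\sum_{j=0}^{2^n-1}(-1)^j4^{-j^2}x^j.$$
At $x=4^{2j}$, the term of degree $j'$ has absolute value $4^{j^2-(j'-j)^2}$. Since $2\sum_{l\geq1}4^{-l^2}<1$, the sum has the sign $(-1)^j$ there.

For $\theta=0$ and small $\delta$, the rational function in Lemma \ref{simulate} has the same signs at these $2^n$ points. So it has finitely many positive zeros, and at least $2^n-1$ of them. The network has size $n^{O(1)}$, so the supposed bound is $2^{n^{o(1)}}$. This is a contradiction for large $n$.
\end{proof}

\end{document}
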